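\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\oten}{\mathop{\overline{\otimes}}}
\newcommand{\Dom}{\mathrm{Dom}}

\newtheorem{thm}{Theorem}
\newtheorem{cond}{Condition}
\newtheorem{aspt}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title[Convergence of quantum stochastic models]{A compactness proof of the
Trotter-Kato theorem for quantum stochastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bouten, van Handel and Silberfarb on
the strong convergence of quantum stochastic differential equations with
unbounded coefficients. The proof passes to the limit in the equation itself
and uses no approximation theorem for semigroups. It also shows that the core
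hypothesis can be replaced by uniqueness for the limit equation, and that the
solutions, like their adjoints, converge uniformly on compact time intervals.
\end{abstract}

\maketitle

\section{Introduction}

Open systems in quantum optics are commonly described by the quantum stochastic
differential equations of Hudson and Parthasarathy \cite{HuP84}. A model that
contains an oscillator has unbounded coefficients, and it usually has to be
reduced before one can compute with it, either by eliminating fast degrees of
freedom or by truncating the initial space. To justify the reduction, one must
show that the solutions of a sequence of equations converge to the solution of
a limit equation.

The standard tool for this purpose is due to Bouten, van Handel and Silberfarb
\cite[theorem 2]{BHS08}. Each solution determines a family of semigroups on the
initial space, whose generators can be read off from the coefficients. Their
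theorem states that graph convergence of these generators is equivalent to
strong convergence of the adjoint solutions, uniformly on compact time
intervals.

The purpose of this paper is to give a simpler proof of that result, which is
contained in theorem \ref{thm:main} below. We do not begin by proving that the
semigroups converge. Instead, we read the hypothesis on the generators as saying
that the matrix elements of the $k$th solution satisfy the \emph{limit}
equation, up to an error that vanishes uniformly in time. This one estimate
makes the matrix elements equicontinuous, and it shows that every limit point
solves the limit equation. Thus the solutions converge weakly and uniformly in
time, and unitarity of the limit makes the convergence strong.

\subsection*{Relation to previous work}

The proof of the direct implication in \cite{BHS08} invokes the Trotter-Kato
theorem twice. It is first applied on the initial space, where together with a
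product formula for matrix elements it gives convergence at each fixed time. To
obtain uniformity, the Fock space is then extended to negative times, the
cocycles are combined with the shift to form new semigroups, graph convergence
of the new generators is established by means of resolvents, and the
Trotter-Kato theorem is applied again. We know of no other proof of the theorem,
and later work follows the same lines. The discrete time version in \cite{BvH08}
rests on the Trotter-Kato theorem, the error bounds in \cite{TN15} are obtained
by comparing products of semigroups, and the network theorem in \cite{Bou26}
gets its uniformity from the two-sided shift.

Our proof dispenses with both applications of the Trotter-Kato theorem, and with
the two-sided Fock space and its semigroups, generators and resolvents. In their
place we use the Arzel\`a-Ascoli theorem for scalar functions and compute one
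derivative. The shorter route also gives more: the core hypothesis enters only
to identify a limit point, so it can be omitted when the limit equation is known
to have a unique solution.

The ingredients have earlier sources. Compactness followed by uniqueness is the
classical way to prove limit theorems for Markov processes \cite{SV79}. Closest
to our argument is the work of Mohari \cite{Moh91} and Fagnola \cite{Fag93}, who
\emph{construct} solutions by applying the Arzel\`a-Ascoli theorem to equations
with regularized coefficients. Lindsay and Wills \cite{LiW06,LiW07} replaced
that method by the Trotter-Kato theorem, which requires no separability. Our
point is that in the separable setting of \cite{BHS08} the older method applies
to arbitrary graph convergent generators, and delivers the uniformity in time
with no further work. The factorization of matrix elements that we use is one
step of the semigroup decomposition of \cite{LiW00}. Our identification of the
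limit is the textbook proof that a generator determines its semigroup
\cite[section II.1]{EN00}; for uniqueness of solutions under core hypotheses,
see also \cite[theorem 1.1]{LiW06}. The passage from weak to strong convergence
is standard. It is made for fixed times in \cite{BHS08}, and for quantum random
walks with bounded generators in \cite{BGL18}. For the converse implication and
for the application to singular perturbations we keep the arguments of
\cite{BHS08}, which we write out for completeness.

\subsection*{Organization of the paper}

Section \ref{sec:main} describes the setting and states the results, and section
\ref{sec:ex} gives two brief examples concerning the core hypothesis. The
convergence theorem is proved in section \ref{sec:proofmain}, and the singular
perturbation theorem is deduced from it in section \ref{sec:singpf}. No result
of \cite{BHS08} is assumed.

\section{Main results}
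\label{sec:main}

We follow the notation of \cite{BHS08}. Let $\mathcal{H}$ be a separable Hilbert
space and $\mathcal{H}_0$ a closed subspace. Fix dense subspaces $\mathcal{D}$
of $\mathcal{H}$ and $\mathcal{D}_0$ of $\mathcal{H}_0$. Let $\mathcal{F}$ be
the symmetric Fock space over $L^2(\mathbb{R}_+;\mathbb{C}^n)$, with exponential
vectors $e(f)$ and fundamental processes $A^i_t$, $A^{i\dag}_t$,
$\Lambda^{ij}_t$. Let $\mathcal{E}$ be the span of $\{e(f):f\in\mathfrak{S}\}$,
where $\mathfrak{S}\subset L^2\cap L^\infty_{\rm loc}$ is an admissible subspace
\cite{HuP84} containing the step functions. The exponential vectors of step
functions are total in $\mathcal{F}$. Inner products are linear on the right,
and $\oten$ is the algebraic tensor product.

For $k\in\mathbb{N}$, consider on $\mathcal{D}\oten\mathcal{E}$ the equation
\begin{equation}
\label{eq:pre}
  dU^{(k)}_t = U^{(k)}_t\Big\{
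  \sum_{i,j}(N^{(k)}_{ij}-\delta_{ij})\,d\Lambda^{ij}_t
  +\sum_i M^{(k)}_i dA^{i\dag}_t+\sum_i L^{(k)}_i dA^i_t+K^{(k)}dt\Big\},
\end{equation}
and consider on $\mathcal{D}_0\oten\mathcal{E}$ the limit equation
\begin{equation}
\label{eq:lim}
  dU_t = U_t\Big\{
  \sum_{i,j}(N_{ij}-\delta_{ij})\,d\Lambda^{ij}_t
  +\sum_i M_i\,dA^{i\dag}_t+\sum_i L_i\,dA^i_t+K\,dt\Big\}.
\end{equation}
The coefficients are linear maps $\mathcal{D}\to\mathcal{H}$ and
$\mathcal{D}_0\to\mathcal{H}_0$, respectively, and the initial values are the
identity.

Write $\mathcal{F}\cong\mathcal{F}_{s]}\otimes\mathcal{F}_{[s}$, and let
$\Theta_s:\mathcal{F}_{[s}\to\mathcal{F}$ be the second quantization of the shift
$\theta_sf=f(s+\cdot)$. A \emph{contraction cocycle} is a strongly continuous
adapted family of contractions with $U_0=I$ and
$U_{s+t}=U_s(I\otimes\Theta_s^*U_t\Theta_s)$, where the second factor acts as the
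identity on $\mathcal{F}_{s]}$. It is a \emph{unitary cocycle} if every $U_t$ is
unitary.

\begin{cond}[Cocycle solutions]
\label{cond:cocycle}
Each $U^{(k)}$ is a contraction cocycle on $\mathcal{H}\otimes\mathcal{F}$ that
solves \eqref{eq:pre}, and $U$ is a unitary cocycle on
$\mathcal{H}_0\otimes\mathcal{F}$ that solves \eqref{eq:lim}.
\end{cond}

This condition is assumed throughout. For $\alpha,\beta\in\mathbb{C}^n$ put
\begin{align*}
  \chi_{\alpha\beta}&=\tfrac12(|\alpha|^2+|\beta|^2)-\sum_i\alpha_i^*\beta_i,\\
  C(\alpha,\beta)&=\sum_{i,j}\alpha_i^*(N_{ij}-\delta_{ij})\beta_j
    +\sum_i\alpha_i^*M_i+\sum_iL_i\beta_i+K,
\end{align*}
and define operators $T_t^{(\alpha\beta)}$ on $\mathcal{H}_0$ by
\begin{equation}
\label{eq:T}
  \langle u,T_t^{(\alpha\beta)}v\rangle=e^{-(|\alpha|^2+|\beta|^2)t/2}
  \langle u\otimes e(\alpha I_{[0,t]}),U_t\,v\otimes e(\beta I_{[0,t]})\rangle.
\end{equation}
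Define $C^{(k)}(\alpha,\beta)$ and $T_t^{(k;\alpha\beta)}$ in the same way from
\eqref{eq:pre}. The following known facts \cite[lemma 1]{BHS08} are reproved in
section \ref{sec:proofmain}.

\begin{lem}
\label{lem:gens}
$T^{(\alpha\beta)}$ and $T^{(k;\alpha\beta)}$ are strongly continuous contraction
semigroups. Their generators $\mathscr{L}^{(\alpha\beta)}$ and
$\mathscr{L}^{(k;\alpha\beta)}$ extend the operators
$C(\alpha,\beta)-\chi_{\alpha\beta}$ on $\mathcal{D}_0$ and
$C^{(k)}(\alpha,\beta)-\chi_{\alpha\beta}$ on $\mathcal{D}$, respectively.
\end{lem}

\begin{cond}[Core]
\label{cond:core}
$\mathcal{D}_0$ is a core for each of the generators
$\mathscr{L}^{(\alpha\beta)}$.
\end{cond}

\begin{rem}
In \cite{BHS08} it is assumed in addition that the solutions are unique, and that
the coefficients leave the domains invariant and obey the Hudson-Parthasarathy
relations. Theorem \ref{thm:main} does not require these assumptions.
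\end{rem}

\subsection{The convergence theorem}

The theorem of Bouten, van Handel and Silberfarb consists of the equivalence of
(a) and (b) below, together with the final assertion. The convergence in (c) is
noted in \cite{BHS08} for fixed times only.

\begin{thm}[QSDE Trotter-Kato]
\label{thm:main}
Under conditions \ref{cond:cocycle} and \ref{cond:core}, the following are
equivalent.
\begin{enumerate}
\item[(a)] Given $\alpha,\beta\in\mathbb{C}^n$ and $u\in\mathcal{D}_0$, one can
find $u^{(k)}\in\Dom(\mathscr{L}^{(k;\alpha\beta)})$ with $u^{(k)}\to u$ and
$\mathscr{L}^{(k;\alpha\beta)}u^{(k)}\to\mathscr{L}^{(\alpha\beta)}u$ as
$k\to\infty$.
\item[(b)] $\sup_{t\le T}\|U_t^{(k)*}\psi-U_t^*\psi\|\to0$ for all
$\psi\in\mathcal{H}_0\otimes\mathcal{F}$ and $T<\infty$.
\item[(c)] $\sup_{t\le T}\|U_t^{(k)}\psi-U_t\psi\|\to0$ for all
$\psi\in\mathcal{H}_0\otimes\mathcal{F}$ and $T<\infty$.
\item[(d)] $\sup_{t\le T}|\langle\xi,(U_t^{(k)}-U_t)\eta\rangle|\to0$ for all
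$\xi,\eta\in\mathcal{H}_0\otimes\mathcal{F}$ and $T<\infty$.
\end{enumerate}
When $\mathcal{D}$ is a core for every $\mathscr{L}^{(k;\alpha\beta)}$, the
vectors $u^{(k)}$ in {\rm(a)} may be taken in $\mathcal{D}$.
\end{thm}

Condition \ref{cond:core} is used at one point of the proof, where uniqueness of
the solution serves equally well.

\begin{prop}[Uniqueness in place of a core]
\label{prop:nocore}
If $U$ is the only weakly continuous adapted contraction process that solves
\eqref{eq:lim}, then theorem \ref{thm:main} holds without condition
\ref{cond:core}.
\end{prop}

Thus the core condition in \cite{BHS08} is superfluous, provided that the
uniqueness assumed there is understood to hold among all such processes and not
only among cocycles.

\subsection{Singular perturbations}

We recall the principal application \cite[theorem 3]{BHS08}. Let $P_0$ be the
orthogonal projection onto $\mathcal{H}_0$, and let $P_1=I-P_0$. A dagger denotes
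a formal adjoint on $\mathcal{D}$.

\begin{aspt}[Scaling and structure]
\label{aspt:scale}
The operators $Y$, $\tilde Y$, $A$, $B$, $F_i$, $F_i^\dag$, $G_i$, $G_i^\dag$,
$W_{ij}$ and $P_0$ map $\mathcal{D}$ into itself, and
$\mathcal{D}_0=P_0\mathcal{D}$. On $\mathcal{D}$ we have
\begin{gather*}
  K^{(k)}=k^2Y+kA+B,\qquad L_i^{(k)}=kF_i+G_i,\\
  M_i^{(k)}=-\sum_jW_{ij}(kF_j^\dag+G_j^\dag),\qquad N_{ij}^{(k)}=W_{ij},\\
  YP_0=F_i^\dag P_0=P_0AP_0=0,\qquad Y\tilde Y=P_1.
\end{gather*}
\end{aspt}

\begin{aspt}[Limit coefficients]
\label{aspt:coeff}
On $\mathcal{D}_0$ we have
\begin{gather*}
  K=P_0(B-A\tilde YA),\qquad L_i=P_0(G_i-A\tilde YF_i),\\
  M_i=-\sum_jP_0W_{ij}(G_j^\dag-F_j^\dag\tilde YA),\qquad
  N_{ij}=\sum_\ell P_0W_{i\ell}(\delta_{\ell j}+F_\ell^\dag\tilde YF_j).
\end{gather*}
\end{aspt}

\begin{thm}[Singular perturbation]
\label{thm:sing}
Assumptions \ref{aspt:scale} and \ref{aspt:coeff} imply statement {\rm(a)} of
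theorem \ref{thm:main}. They therefore imply {\rm(b)} and {\rm(c)}, under either
condition \ref{cond:core} or the hypothesis of proposition \ref{prop:nocore}.
\end{thm}

\section{Examples}
\label{sec:ex}

\begin{exmp}[Finite dimensional approximations]
The truncations considered in \cite{BHS08} can now be justified without
verifying a core condition. Let $\mathcal{D}=\mathcal{H}_0=\mathcal{H}$, let
$\mathcal{D}_0$ be the span of an orthonormal basis, and let $P^{(k)}$ project
onto the first $k$ basis vectors. Suppose that $N_{ij}=\delta_{ij}$,
$M_i=-L_i^\dag$ and $2\,\mathrm{Re}\langle u,Ku\rangle=-\sum_i\|L_i^\dag u\|^2$
on $\mathcal{D}_0$, and that \eqref{eq:lim} has a unitary cocycle solution that
is unique in the sense of proposition \ref{prop:nocore}. Let $K^{(k)}$,
$L_i^{(k)}$, $M_i^{(k)}$ be the compressions of $K$, $L_i$, $M_i$ by $P^{(k)}$.
These operators are bounded, and with $N^{(k)}_{ij}=\delta_{ij}$ they satisfy
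$$
  M_i^{(k)}=-L_i^{(k)*},\qquad K^{(k)}+K^{(k)*}+\sum_iL_i^{(k)}L_i^{(k)*}\le0.
$$
For such coefficients, \eqref{eq:pre} is solved by a contraction cocycle (see
\cite[theorem 1.2]{BGL18}). If $u\in\mathcal{D}_0$, then
$\mathscr{L}^{(k;\alpha\beta)}u=P^{(k)}\mathscr{L}^{(\alpha\beta)}u$ for large
$k$. Hence (a) holds with $u^{(k)}=u$, and (b) and (c) follow.
\end{exmp}

\begin{exmp}[Boundary conditions]
One cannot omit both the core condition and uniqueness. Let
$\mathcal{H}=\mathcal{H}_0=L^2([0,1])$, and let $\mathcal{D}=\mathcal{D}_0$
consist of the smooth functions that vanish near the endpoints. In all the
equations take $K=d/dx$, $L_i=M_i=0$ and $N_{ij}=\delta_{ij}$. The translation
groups with periodic and with antiperiodic boundary conditions give two distinct
unitary cocycle solutions. If $U$ is the first and every $U^{(k)}$ is the second,
then (a) holds with $u^{(k)}=u$, but (b) fails.
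\end{exmp}

\section{Proof of the main convergence theorem}
\label{sec:proofmain}

We use two basic facts about a strongly continuous semigroup $S_t$ with generator
$\mathscr{G}$ \cite[section II.1]{EN00}. First, if $v\in\Dom(\mathscr{G})$, then
$S_tv\in\Dom(\mathscr{G})$ and $\frac{d}{dt}S_tv=\mathscr{G}S_tv=S_t\mathscr{G}v$.
Second, if the $S_t$ are contractions, then
$(1-\mathscr{G})^{-1}w=\int_0^\infty e^{-t}S_tw\,dt$ for every $w$. The second
fact is needed only for the converse implication.

For a bounded operator $X$ on $\mathcal{H}\otimes\mathcal{F}$ or
$\mathcal{H}_0\otimes\mathcal{F}$ and for $f,g\in L^2(\mathbb{R}_+;\mathbb{C}^n)$,
define the operator $[X]=[X]_{f,g}$ on the corresponding initial space by
$$
  \langle u,[X]v\rangle=
  \frac{\langle u\otimes e(f),X\,v\otimes e(g)\rangle}{\langle e(f),e(g)\rangle}.
$$
Then $[I]=I$ and $\|[X]\|\le c\|X\|$, where $c=e^{\|f-g\|^2/2}$. If $f$ and $g$
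are step functions, we call a compact interval $[a,b]$ a \emph{piece} when $(f,g)$
takes a constant value $(\alpha,\beta)$ on its interior. Every interval $[0,T]$
is a finite union of consecutive pieces. When $\alpha,\beta$ are understood, we
write
$$
  S_t=e^{\chi_{\alpha\beta}t}\,T_t^{(\alpha\beta)}.
$$

\begin{proof}[Proof of Lemma \ref{lem:gens}]
Suppose that $X$ acts as the identity on $\mathcal{F}_{[a}$, and that $X'$ acts
as the identity on $\mathcal{F}_{a]}$. Then $[XX']=[X][X']$, because exponential
vectors factorize and the partial inner product with a vector of
$\mathcal{F}_{[a}$ commutes with $X$. By adaptedness, $[U_t]_{f,g}$ depends only
on the restrictions of $f,g$ to $[0,t]$, and by \eqref{eq:T} it equals $S_t$ when
these are the constants $\alpha,\beta$. On a piece $[a,b]$ with value
$(\alpha,\beta)$, the cocycle identity therefore gives
\begin{equation}
\label{eq:factor}
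  [U_t]=[U_a]\,[U_{t-a}]_{\theta_af,\theta_ag}=[U_a]\,S_{t-a},
  \qquad a\le t\le b.
\end{equation}
Take $f=\alpha I_{[0,b]}$ and $g=\beta I_{[0,b]}$, so that $[U_t]=S_t$ for
$t\le b$. We see that $S_t$, and with it $T_t^{(\alpha\beta)}$, is a strongly
continuous semigroup. Contractivity of $T_t^{(\alpha\beta)}$ is clear from
\eqref{eq:T}.

By the first fundamental formula of quantum stochastic calculus \cite{HuP84},
equation \eqref{eq:lim} reads in matrix elements
\begin{equation}
\label{eq:weak}
  \langle u,[U_t]v\rangle=\langle u,v\rangle
  +\int_0^t\langle u,[U_s]\,C(f(s),g(s))v\rangle\,ds
\end{equation}
for $u,v\in\mathcal{D}_0$ and $f,g\in\mathfrak{S}$. The same choice of $f,g$
gives $S_tv=v+\int_0^tS_sC(\alpha,\beta)v\,ds$, and differentiating at $t=0$
identifies the generator on $\mathcal{D}_0$. Unitarity was not used, so all of
this applies to $U^{(k)}$ as well.
\end{proof}

The generator of $S_t$ is
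$\mathscr{G}=\mathscr{L}^{(\alpha\beta)}+\chi_{\alpha\beta}$. Likewise, put
$\mathscr{G}^{(k)}=\mathscr{L}^{(k;\alpha\beta)}+\chi_{\alpha\beta}$. We now come
to the main step.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)$\Rightarrow$(d)]
\emph{Compactness.} Fix step functions $f,g$, a piece $[a,b]$ and
$v\in\mathcal{D}_0$. By (a) there are $v^{(k)}\to v$ with
$\mathscr{G}^{(k)}v^{(k)}\to\mathscr{G}v$. By \eqref{eq:factor} for $U^{(k)}$,
the function $t\mapsto[U_t^{(k)}]v^{(k)}$ has derivative
$[U_t^{(k)}]\mathscr{G}^{(k)}v^{(k)}$ on $[a,b]$. Integrating, and replacing both
vectors by their limits, we obtain
\begin{equation}
\label{eq:key}
  \Big\|[U_t^{(k)}]v-[U_s^{(k)}]v-\int_s^t[U_r^{(k)}]\,\mathscr{G}v\,dr\Big\|
  \le\varepsilon_k,\qquad a\le s\le t\le b,
\end{equation}
where
$\varepsilon_k=2c\|v^{(k)}-v\|+c(b-a)\|\mathscr{G}^{(k)}v^{(k)}-\mathscr{G}v\|\to0$.

In particular,
$\|[U_t^{(k)}]v-[U_s^{(k)}]v\|\le c\|\mathscr{G}v\|(t-s)+\varepsilon_k$. Each of
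the functions $t\mapsto[U_t^{(k)}]v$ is continuous and $\varepsilon_k\to0$, so
they are equicontinuous on every piece, hence on every $[0,T]$. By separability,
there is a countable total subset of $\mathcal{H}_0\otimes\mathcal{F}$ consisting
of vectors $v\otimes e(g)$ with $v\in\mathcal{D}_0$ and $g$ a step function. By
the Arzel\`a-Ascoli theorem and a diagonal argument, every subsequence has a
further subsequence along which $\langle\xi,U_t^{(k)}\eta\rangle$ converges
locally uniformly in $t$ for all $\xi,\eta$ in this set. As the $U_t^{(k)}$ are
contractions, the same then holds for all
$\xi,\eta\in\mathcal{H}_0\otimes\mathcal{F}$. The limit has the form
$\langle\xi,V_t\eta\rangle$, where $V$ is a weakly continuous family of
contractions on $\mathcal{H}_0\otimes\mathcal{F}$ with $V_0=I$. To prove (d), it
suffices to show that every such limit point $V$ equals $U$.

\emph{Identification.} Let $f,g$ and $[a,b]$ again be arbitrary, fix
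$u\in\mathcal{H}_0$, and put $m(t,w)=\langle u,[V_t]w\rangle$ for
$w\in\mathcal{H}_0$. This function is jointly continuous and is linear in $w$.
Passing to the limit in \eqref{eq:key} gives
\begin{equation}
\label{eq:limit}
  m(t,v)-m(s,v)=\int_s^tm(r,\mathscr{G}v)\,dr,\qquad a\le s\le t\le b,
\end{equation}
for $v\in\mathcal{D}_0$. By condition \ref{cond:core}, this extends to all
$v\in\Dom(\mathscr{G})$. Fix such a $v$ and $t\in[a,b]$, and set $w_s=S_{t-s}v$
for $s\in[a,t]$. As $r\to s$,
\begin{align*}
  \frac{m(r,w_r)-m(s,w_s)}{r-s}
  &=\frac{m(r,w_s)-m(s,w_s)}{r-s}+m\Big(r,\frac{w_r-w_s}{r-s}\Big)\\
  &\longrightarrow m(s,\mathscr{G}w_s)-m(s,\mathscr{G}w_s)=0.
\end{align*}
Hence $m(t,v)=m(a,S_{t-a}v)$, that is, $[V_t]=[V_a]S_{t-a}$. By \eqref{eq:factor},
$[U_t]$ obeys the same relation. Since $[V_0]=[U_0]$, the two agree on one piece
after another. The step functions $f,g$ were arbitrary, so $V=U$.
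\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}
(b)$\Leftrightarrow$(d)$\Leftrightarrow$(c)]
Clearly each of (b) and (c) implies (d). Assume (d), and let
$\psi\in\mathcal{H}_0\otimes\mathcal{F}$. As $U_t^{(k)}$ is a contraction and
$U_t$ is unitary, expanding the squares gives
\begin{align*}
  \|U_t^{(k)*}\psi-U_t^*\psi\|^2
  &\le2\,\mathrm{Re}\,\langle\psi,(U_t-U_t^{(k)})U_t^*\psi\rangle,\\
  \|U_t^{(k)}\psi-U_t\psi\|^2
  &\le2\,\mathrm{Re}\,\langle U_t\psi,(U_t-U_t^{(k)})\psi\rangle.
\end{align*}
The path $t\mapsto U_t\psi$ is continuous, and so is $t\mapsto U_t^*\psi$,
because $\|U_t^*\psi-U_s^*\psi\|=\|(U_s-U_t)U_s^*\psi\|$. Both paths therefore
stay in a compact set for $t\le T$. Since the operators in (d) are uniformly
bounded, the convergence there is uniform for $\xi,\eta$ in a compact set (pass
to a finite $\varepsilon$-net). Thus both right-hand sides tend to zero uniformly
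on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)$\Rightarrow$(a)]
Let $u\in\mathcal{D}_0$ and $w=u-\mathscr{L}^{(\alpha\beta)}u$. By (c) and
\eqref{eq:T}, $T_t^{(k;\alpha\beta)}w\to T_t^{(\alpha\beta)}w$ for every $t$.
Dominated convergence gives
$$
  u^{(k)}:=(1-\mathscr{L}^{(k;\alpha\beta)})^{-1}w
  =\int_0^\infty e^{-t}\,T_t^{(k;\alpha\beta)}w\,dt
  \longrightarrow\int_0^\infty e^{-t}\,T_t^{(\alpha\beta)}w\,dt=u,
$$
and $\mathscr{L}^{(k;\alpha\beta)}u^{(k)}=u^{(k)}-w\to\mathscr{L}^{(\alpha\beta)}u$.
If $\mathcal{D}$ is a core for every $\mathscr{L}^{(k;\alpha\beta)}$, we may
replace $u^{(k)}$ by an element of $\mathcal{D}$ within $1/k$ of it in the graph
norm. This proves the final assertion.
\end{proof}

The proof of theorem \ref{thm:main} is now complete. To remove the core
condition, we only have to identify the limit point in another way.

\begin{proof}[Proof of Proposition \ref{prop:nocore}]
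Condition \ref{cond:core} was used only to deduce $V=U$ from the validity of
\eqref{eq:limit} on $\mathcal{D}_0$. By lemma \ref{lem:gens},
$\mathscr{G}=C(\alpha,\beta)$ on $\mathcal{D}_0$. Summing \eqref{eq:limit} over
pieces therefore shows that $V$ satisfies \eqref{eq:weak} for step functions
$f,g$. For fixed $u,v,t$, both sides of that identity are continuous in
$f,g\in L^2$, so it holds for all $f,g\in\mathfrak{S}$.

The process $V$ is adapted, as it is a weak limit of the compressions of
$U^{(k)}$ to $\mathcal{H}_0\otimes\mathcal{F}$. It is bounded and weakly
continuous on a separable space, hence strongly measurable. The stochastic
integrals in \eqref{eq:lim} therefore exist with $V$ in place of $U$ (see
\cite[section 2]{LiW07}). By the first fundamental formula, identity
\eqref{eq:weak} for $V$ says that their sum is $V_t-I$. Thus $V$ solves
\eqref{eq:lim}, and $V=U$ by hypothesis.
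\end{proof}

\section{Proof of the singular perturbation theorem}
\label{sec:singpf}

As in \cite{BHS08}, the vectors $u^{(k)}$ are found by the corrector method of
Kurtz \cite{Kur73}.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Fix $\alpha,\beta$. On $\mathcal{D}$ we have $C^{(k)}(\alpha,\beta)=k^2Y+kA'+B'$,
where
\begin{align*}
  A'&=A+\sum_jF_j\beta_j-\sum_{i,j}\alpha_i^*W_{ij}F_j^\dag,\\
  B'&=B+\sum_jG_j\beta_j-\sum_{i,j}\alpha_i^*W_{ij}G_j^\dag
     +\sum_{i,j}\alpha_i^*(W_{ij}-\delta_{ij})\beta_j.
\end{align*}
Taking adjoints in $F_j^\dag P_0=0$ gives $P_0F_j=0$, so $P_0A'P_0=0$. For
$u\in\mathcal{D}_0$, define the following vectors of $\mathcal{D}$:
$$
  u_1=-\tilde YA'u,\qquad w=B'u+A'u_1,\qquad u_2=-\tilde Yw,\qquad
  u^{(k)}=u+\frac{u_1}{k}+\frac{u_2}{k^2}.
$$
Then $Yu=0$, $Yu_1+A'u=P_0A'u=0$ and $Yu_2+w=P_0w$. Consequently $u^{(k)}\to u$
and $C^{(k)}(\alpha,\beta)u^{(k)}\to P_0w$. Using $P_0F_j=F_j^\dag P_0=0$ once
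more, we find
$$
  P_0w=P_0B'u-P_0\Big(A-\sum_{i,\ell}\alpha_i^*W_{i\ell}F_\ell^\dag\Big)
  \tilde Y\Big(A+\sum_jF_j\beta_j\Big)u.
$$
By assumption \ref{aspt:coeff}, the coefficients of $1$, $\beta_j$, $\alpha_i^*$
and $\alpha_i^*\beta_j$ in this expression are $Ku$, $L_ju$, $M_iu$ and
$(N_{ij}-\delta_{ij})u$. Hence $P_0w=C(\alpha,\beta)u$, and (a) follows from lemma
\ref{lem:gens}.
\end{proof}

\end{document}
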